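\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that $m\ge3$ independent uniform samples of size $n$ can be reordered so that the $n$ row sums agree to within $n^{-(m-1)}$ times a power of $\log n$, and that the exponent is optimal.
The result extends to vector-valued samples and to a class of jointly mixable densities.
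It locates the threshold for random instances of 3-Partition: $3n$ uniform integers from $\{1,\ldots,M\}$ can be split into triples with sums differing by at most one until $M$ reaches $n^2$, up to logarithms.
More generally, for every $\alpha\ge3$ the threshold for a perfect schedule of $\alpha n$ random jobs on $n$ machines is $M=n^{\lfloor\alpha\rfloor-1+o(1)}$.
The proof lets each of two independent parts of the sample absorb the entries left over by the other.
\end{abstract}

\title[Reordering of random samples and 3-Partition]{Optimal reordering of random samples and the threshold for 3-Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $X_{ij}$, $i\le n$, $j\le m$, be independent random points of $\R^d$, where the entries of column $j$ have density $f_j$. We wish to permute each column so that the row sums become nearly equal. The best attainable error is
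\begin{equation}\label{eq:objective}
\Delta_n\coloneqq\min_{\sigma_1,\ldots,\sigma_m}\ \max_{i,i'\le n}\ \Big|\sum_{j=1}^m X_{\sigma_j(i)j}-\sum_{j=1}^m X_{\sigma_j(i')j}\Big|,
\end{equation}
where the $\sigma_j$ are permutations and $|\cdot|$ is the maximum norm. Two real columns should be sorted in opposite directions, which for uniform entries leaves an error of order $n^{-1/2}$. For three columns the problem is strongly NP-hard~\cite{GJ}. We prove that for fixed $m\ge3$ and $d\ge1$, with probability tending to one,
\[
c\,n^{-(m-1)/d}\le\Delta_n\le n^{-(m-1)/d}(\log n)^C.
\]
This holds for the uniform law on a cube and for all densities that are admissible in the sense of \S\ref{sec:admissible}. Our main result, Corollary~\ref{cor:main}, also gives the exact version for integer entries.

\subsection{Applications}
\subsubsection*{Multiprocessor Scheduling and 3-Partition}
Suppose that $T$ jobs with independent lengths, uniform on $\{1,\ldots,M\}$, are to be distributed among $n$ identical machines. A schedule is \emph{perfect} if the loads differ by at most one. How large can $M$ be before perfect schedules disappear?

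We answer this question, up to logarithms, when $T=\lfloor\alpha n\rfloor$ and $\alpha\ge3$. The case $\alpha=3$ is the random version of 3-Partition. The counting heuristic used for a fixed number of machines~\cite{GW,BME} equates $n^T$ with $M^{n-1}$. It would suggest $M\approx n^{\alpha}$, or $M\approx n^{\alpha-1}$ once the $n!$ relabellings of the machines are discounted. Theorem~\ref{thm:schedule} shows that the exponent is $\lfloor\alpha\rfloor-1$, so even the corrected prediction fails unless $\alpha$ is an integer.

\subsubsection*{Joint Mixability}
Distributions are jointly mixable if they have a coupling with constant sum, see~\cite{WW}. In risk aggregation, bounds under unknown dependence are computed by discretizing the marginals and permuting the columns of the resulting matrix~\cite{PR,Haus}. The same optimization problem arises in crew scheduling~\cite{CY}. Our result gives the order of its optimum when the columns are obtained by sampling. Although the empirical marginals are accurate only to order $n^{-1/2}$, three real samples can be mixed to within $n^{-2+o(1)}$.

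\subsection{The construction}
After rounding and centring, the entries are lattice points and we look for rows with sum zero. A standard matching argument covers all but a small fraction of the entries. The difficulty is to cover the rest, and we do so in three steps.

Firstly, call a sequence of independent uniform zero-sum rows a \emph{pool}. We show that a pool can absorb any \emph{fixed} small collection of entries with total zero and few repetitions: together they can be regrouped into zero-sum rows. The regrouping is a random integer flow on an expander, and it involves a nearly linear number of rows.

Secondly, we find a pool inside the sample. By selecting and reordering independent entries we form zero-sum rows whose joint law is at most twice that of a pool.

The entries left uncovered depend on the selected pool, so the first step does not apply to them directly. Thirdly, therefore, we run the procedure on two independent parts of the sample. The pool of the first part absorbs the remainder of the second, and vice versa. Only independence within each of these two pairs is needed.

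\begin{remark}
The argument proves existence and does not give an efficient algorithm. It does not determine the correct power of $\log n$, and we do not treat $\alpha<3$.
\end{remark}

\subsection{Literature and related methods}
Partitions into two parts are well understood. The optimal error for real numbers was found by Karmarkar, Karp, Lueker and Odlyzko~\cite{KKLO}. The transition for integers was predicted in~\cite{GW,Mertens} and established by Borgs, Chayes and Pittel~\cite{BCP}. For a fixed number of parts larger than two, Bauke, Mertens and Engel~\cite{BME} located the transition non-rigorously, and Pittel~\cite{Pittel} proved bounds in response to a question of T.~and G.~Varghese on multiway partitions. We know of no earlier determination of the threshold exponent when the number of parts is proportional to the number of items.

The closest existence theorem is that of M\"uyesser and Pokrovskiy~\cite{MP}. It matches three random subsets of a group of order $N$ into zero-sum triples, subject to the necessary conditions on the sizes and the total, when their density is at least $N^{-1/10^{105}}$. For subsets of size $n$ this allows $N$ up to $n^{1+\ve}$ with a very small $\ve$, compared with $n^{2-o(1)}$ here. That proof builds an absorber from gadgets of bounded size, and it concerns finite groups rather than intervals of integers.

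If zero-sum rows appeared independently of each other, our problem would be Shamir's problem, solved by Johansson, Kahn and Vu~\cite{JKV}. Here all rows are determined by $mn$ random entries, and no new row can be created without adding entries that must also be covered. We apply the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} twice, once to rows and once to entries. The absorbing method goes back to~\cite{RRS}, and it was combined with that theorem for a different purpose in~\cite{SSS}. Our other tools are the colouring theorem of Molloy and Reed~\cite{MR}, the expansion of random lifts~\cite{AL}, and the sparse cycle bases of Freedman and Hastings~\cite{FH}.

\section{Definitions and basic tools}
This section states the assumptions, passes to a lattice, and collects the results that are combined in \S\ref{sec:main}.

\subsection{Admissible densities}\label{sec:admissible}
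Let $K\subset\R^d$ be a compact box with sides parallel to the axes such that
\begin{equation}\label{eq:box}
-K\subset(m-1)\operatorname{int}K.
\end{equation}
Then $0\in\operatorname{int}K$, and we fix $\gamma>0$ so that $K'\coloneqq(1+\gamma)K$ satisfies $-K'\subset(m-1)(1-\gamma)K$. Let $\lambda$ be the uniform law on
\[
H\coloneqq\{x\in K^m:\ x_1+\cdots+x_m=0\}.
\]
Its marginals have a common density $g_0$, proportional on $K$ to $1_K^{*(m-1)}(-x)$. By~\eqref{eq:box}, $g_0$ is Lipschitz and bounded away from zero on $K$.

Lipschitz probability densities $f_1,\ldots,f_m$ on $K$ are called \emph{mixable} if they are the marginals of a law on $H$. They are \emph{admissible} if this law can be chosen to dominate a positive multiple of $\lambda$. Admissibility is clearly preserved by products over coordinates.

\begin{lemma}\label{lem:examples}
The densities $f_1=\cdots=f_m=f$ are admissible in the following cases:
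\begin{enumerate}
\item[(i)] $K=-K$ and $f$ is uniform;
\item[(ii)] $d=1$, and $f$ is positive and Lipschitz on $K$, has mean zero, and its derivative has constant sign and is bounded away from zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite{WW}, $m$ copies of a monotone density on $[a,b]$ have a coupling with constant sum if the mean lies in $[a+(b-a)/m,\,b-(b-a)/m]$. In case (ii) this applies to $(f-\ve g_0)/(1-\ve)$ for small $\ve$, since $g_0$ has mean zero and~\eqref{eq:box} holds.

In case (i) we may take $K=[-1,1]$. For $m=3$ we average two classical couplings~\cite{GrW}. The first picks $t\in[0,1]$ with density $3t^2$ and then a uniform point of the hexagon $\{x\in H:|x|=t\}$. Its marginal density is $x^2/2+\int_{|x|}^1t\,dt=1/2$, and its density on $H$ is proportional to $|x|$. The second takes the inner products of a uniform point on the unit sphere in $\R^3$ with three unit vectors summing to zero. It has uniform marginals, and its density is bounded below near the origin.

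To pass from $m$ to $m+1$, replace $x_m$ by a pair $y,y'$ such that $(-x_m,y,y')$ has the law just constructed. The result dominates a multiple of $\lambda$ on $\{|y+y'|\le1\}$. Every point of $H$ has two coordinates with sum in $[-1,1]$, so it remains to permute the coordinates at random.
\end{proof}

\subsection{Passing to a lattice}
Write $L\coloneqq\log n$ and $\eta\coloneqq L^{-A}$. Let $M$ be a diagonal matrix with entries $M_1,\ldots,M_d$ and put $N\coloneqq\det M$. Until Corollary~\ref{cor:main}, and in the appendix, we assume that
\begin{equation}\label{eq:range}
\min_l M_l\ge L^B,\qquad n^{m-2}\le N\le n^{m-1}L^{-B}.
\end{equation}
The constant $A$ is chosen in Proposition~\ref{prop:core}, and $B$ is sufficiently large in terms of $A$. Constants denoted by $c,C$ may change from line to line. In statements made under~\eqref{eq:range} they do not depend on $A$, $B$, $M$ or $n$, and $n$ is always large. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $\Oh(n^{-a})$ for every $a$, uniformly in the parameters. We freely intersect polynomially many such events.

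A \emph{table} of height $h$ is an $h\times m$ array with entries in $\Z^d$. Tables are joined by stacking, and a \emph{subtable} consists of equally many cells from each column. The \emph{total} of a table is the sum of its entries. Its \emph{multiplicity} is the largest number of equal entries in a column. A \emph{null row} is an $m$-tuple with sum zero, and a table is \emph{solvable} if its columns can be permuted so that all rows are null.

Let $\Omega\coloneqq\Z^d\cap(1-\eta)MK$, and let $\pi^0$ be the uniform law on the null rows in $\Omega^m$, with marginals $\pi^0_j$. Counting lattice points gives
\begin{equation}\label{eq:pi0}
\pi^0(y)\asymp N^{-(m-1)},\qquad N\pi^0_j(x)=g_0(M^{-1}x)+\Oh(\eta)\asymp1
\end{equation}
for null rows $y\in\Omega^m$ and for $x\in\Omega$. A law $p$ on $\Z^d\cap MK'$ is \emph{close} to a density $f$ if $p\le C/N$ everywhere and $|Np(x)-f(M^{-1}x)|\le C\eta$ on $\Omega$. Since $N\ge n$, among $\Oh(n)$ independent entries with point probabilities $\Oh(1/N)$ no value occurs more than $L^2$ times, w.o.p.

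\subsection{Selection from random lists}
We use the following form of the theorem in~\cite{FKNP}, see also~\cite{PP}. There is an absolute constant $C_*$ with this property. Suppose that a random subset $Y$ of a finite set has at most $\ell\ge2$ elements and satisfies $\p(S\subset Y)\le q^{|S|}$ for all $S$. Then a binomial random subset of density $C_*q\log\ell\le1$ contains a possible value of $Y$ with probability at least $1/2$.

\begin{lemma}\label{lem:lists}
Let $\rho_v$, $v\in I$, be finitely supported laws with all atoms at least $\beta$, where $2\le|I|\le n^2$. Suppose that a random vector $(y_v)_{v\in I}$ with $y_v\in\operatorname{supp}\rho_v$ satisfies
\[
\p(y_v=z_v\text{ for all }v\in S)\le(\Lambda\beta)^{|S|}
\]
for all $S\subset I$ and all $(z_v)$, where $\Lambda\ge1$ and $\Lambda\beta\le L^{-3}$. Independently for each $v$, draw a list of $\lceil\Lambda L^5\rceil$ independent samples from $\rho_v$. Then w.o.p.\ one can choose an element from each list so as to obtain a possible value of $(y_v)$.
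\end{lemma}

\begin{proof}
Let $b=\lceil\Lambda L^2\rceil$. Lists of Poisson length with mean $b/2$ contain the atoms independently, each with probability at least $1-e^{-b\beta/2}\ge\Lambda\beta L^2/4$. By the quoted theorem, applied to the set of pairs $(v,y_v)$, they admit the required choice with probability at least $1/2$. Their lengths are all at most $b$ w.o.p., so lists of length $b$ succeed with probability at least $1/3$. Our lists provide more than $L^2$ independent attempts.
\end{proof}

The hypothesis will be checked by bounding the number of ways to write a vector as a sum of entries. Consider an index set $E$ coloured by $1,\ldots,m$, with a reflexive and symmetric relation under which each index is \emph{near} at most $C$ others. A \emph{link} is a non-empty set of at most $m-1$ indices of distinct colours. Two links are \emph{far apart} if no index of one is near an index of the other. Some links of size $m-1$ may be declared exceptional, and all other links are \emph{regular}.

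\begin{lemma}\label{lem:sums}
Let $N^{1/(m-1)}\le h\le n$ and $|E|\le Ch$, and let $y_e$, $e\in E$, be random points of $\Omega$. Assume, for every $t$, that the sums of $y_e$ over any $t$ regular links which are pairwise far apart take any prescribed values with probability at most $(L^C/N)^t$. Fix $Z\subset\Z^d$ with $|Z|\le mh$. Then w.o.p., for all $z$, at most $L^{C'}h^{m-1}/N$ regular links of size $m-1$ have sum $z$, and at most that many links of size $m-2$ have sum in $z+Z$. Here $C'$ is a constant.
\end{lemma}

\begin{proof}
Let $(Z_*,a_*)$ be either $(\{0\},m-1)$ or $(Z,m-2)$. For $1\le a\le a_*$ let $D_a$ be the largest number of regular links of size $a$ with sums in one translate of $Z_*$, and put $D_0=1$. Set $\mu_a=|E|^a|Z_*|L^C/N$ and $t_a=\lceil L^2+6\mu_a\rceil$. A given translate contains the sums of $t_a$ such links, pairwise far apart, with probability at most $\mu_a^{t_a}/t_a!\le2^{-L^2}$. Only polynomially many translates matter, so w.o.p.\ this never happens.

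Take a maximal family of pairwise far links for a given translate. Every link counted for this translate contains one of $\Oh(t_a)$ indices near the family. Removing that index leaves a set of size $a-1$ with sum in another translate. Hence $D_a=\Oh(t_aD_{a-1})$. For $a<a_*$ the number $t_a$ is bounded by a power of $L$, because $h^{m-2}\le N$, while $t_{a_*}$ is at most $h^{m-1}/N$ times a power of $L$.
\end{proof}

\subsection{Almost complete reorderings}
The lower bound on $N$ in~\eqref{eq:range} is not used in this subsection. We rely on the theorem of Molloy and Reed~\cite{MR}: if an $m$-uniform hypergraph has degrees at most $\Delta$, with $\Delta$ large, and no two edges share two vertices, then its edges can be split into $\Delta+\Oh(\Delta^{1-1/m}\log^4\Delta)$ matchings.

Let $\pi$ be a law on the null rows in $\Omega^m$ such that
\begin{equation}\label{eq:flat}
\pi(y)\le\eta^{-C}N^{-(m-1)},\qquad \pi_j(x)\ge\eta^C/N\quad\text{for }x\in\Omega.
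\end{equation}
Write $w$ for its density with respect to $\pi_1\otimes\cdots\otimes\pi_m$, and $w_{jl}$ for the corresponding density of the coordinates $j$ and $l$. With a larger $C$, we have $w\le\eta^{-C}N$, and the density of any $m-1$ or fewer coordinates is at most $\eta^{-C}$.

\begin{lemma}\label{lem:nibble}
Let $V$ be a table of height $h\in[\eta n,n]$ with independent entries, having law $\pi_j$ in column $j$. Let $Q$ be a fixed table of height $\delta h$, $0\le\delta\le1$, with entries in $\Omega$ and multiplicity at most $L^2$, whose columns $Q_l$ satisfy
\begin{equation}\label{eq:typical}
\frac1h\sum_{y\in Q_l}w_{jl}(x,y)\le\delta+\eta,\qquad x\in\Omega,\ j\ne l.
\end{equation}
Then w.o.p.\ all but $C(\delta^2+\eta)n$ cells of $V\cup Q$ can be covered by disjoint null rows.
\end{lemma}

\begin{proof}
Put $D=\eta^{-2m}$. Consider the sets consisting of one cell from each column, at most one of them in $Q$. Given the entries, declare each such set an edge independently with probability $Dh^{-(m-1)}w(y)$, where $y$ is its tuple of entries. This probability is at most $L^{-B/2}$, and every edge is a null row. The expected number of edges is $Dh(1+m\delta)$.

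Condition on a set $e$ being an edge, and on its entries. Other edges that share at least two cells with $e$ and have a further cell in $V$ number at most $\eta^{-C}D/h$ in expectation. Those that differ from $e$ only by a cell of $Q$ number at most $mL^{2-B/2}$ in expectation. The sum of these bounds is less than $\eta$.

For a cell of $e$, let $U$ count the edges that meet $e$ in exactly this cell. By~\eqref{eq:typical}, $\e U\le D(1+(m-1)(\delta+\eta))$. Two such edges are independent unless they share another cell, so the preceding estimate also gives $\operatorname{Var}U\le2\e U$. By Chebyshev's inequality, with probability at least $1-\eta$,
\[
U+1\le\Delta\coloneqq D\big(1+(m-1)\delta+(m+1)\eta\big).
\]

Delete every edge that shares two cells with another edge or violates this bound at one of its cells. In expectation this removes a fraction $\Oh(\eta)$ of the edges. The rest can be split into $(1+\eta)\Delta$ matchings. Thus the largest number of disjoint null rows has expectation at least
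\[
(1-C\eta)\,h\,\frac{1+m\delta}{1+(m-1)\delta}\ge h\big(1+\delta-C'(\delta^2+\eta)\big).
\]
Changing one entry of $V$ changes this number by at most one, and the bounded differences inequality completes the proof.
\end{proof}

\begin{corollary}\label{cor:nibble}
Let $g_1,\ldots,g_m$ be mixable. Consider a table of height $h\in[\eta n,n]$ with independent entries, where each entry of column $j$ has a law close to $g_j$. Then w.o.p.\ all but $C\eta n$ cells can be covered by disjoint null rows.
\end{corollary}

\begin{proof}
Let $Y\in H$ have marginal densities $g_j$, and round $((1-3\eta)MY_j)_j$ to a null row $y'$, with errors at most $m$. Add an independent uniform null row $u$ with entries in $\Z^d\cap\eta MK$. The result lies in $\Omega^m$ and has point probabilities at most $C(\eta^dN)^{-(m-1)}$. Mixing its law with $\pi^0$, with weights $1-\eta$ and $\eta$, gives a law $\pi$ satisfying~\eqref{eq:flat}.

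A bounded shift changes the law of $u_j$ by $\Oh(1/(\eta\min_lM_l))=\Oh(\eta)$ in total variation. At this cost we may replace $y_j'$ by $\lfloor(1-3\eta)MY_j\rfloor$ when computing $\pi_j$. Since $g_j$ is Lipschitz on a box, shifts and dilations of relative size $\Oh(\eta)$ change it by $\Oh(\eta)$ in total variation. Hence $\pi_j$ is within $\Oh(\eta)$ of every law close to $g_j$. Our table can therefore be coupled with the table $V$ of Lemma~\ref{lem:nibble} so that they differ in $\Oh(\eta n)$ cells w.o.p. Apply that lemma with $Q$ empty and discard the affected rows.
\end{proof}

\subsection{Pools of independent rows}
A \emph{pool} of size $k$ is a sequence of $k$ independent rows with law $\pi^0$. We first extract a pool, up to a factor two in its law, from independent entries.

\begin{lemma}\label{lem:pool}
There is a constant $C_1$ such that the following holds for $N^{1/(m-1)}\le k\le n$. Let $Q$ be a table of height $\lceil kL^{C_1}\rceil$ with independent entries of laws $\pi_j^0$. Then there is a randomized rule which w.o.p.\ selects a sequence $P$ of $k$ disjoint null rows from the cells of $Q$, and for every sequence $\mathbf y$,
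\[
\p(\text{the rule succeeds and }P=\mathbf y)\le2\,(\pi^0)^{\otimes k}(\mathbf y).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be any set of sequences with $(\pi^0)^{\otimes k}(\mathcal E)\ge1/2$. We claim that w.o.p.\ some member of $\mathcal E$ can be formed from the cells of $Q$.

Lemma~\ref{lem:sums} applies to the cells of a pool, coloured by column, where cells in the same row are near and no link is exceptional. So w.o.p.\ each vector is the sum of at most $D=L^Ck^{m-1}/N$ links of size $m-1$. Let $\mathcal A$ be the event that the pool has this property and belongs to $\mathcal E$. Then $\p(\mathcal A)\ge1/3$. Now permute the columns independently and uniformly.

Prescribe the values of $s\ge1$ cells of the permuted table. If these values are compatible with $\mathcal A$, at most $sD$ null rows can be formed from the prescribed cells. Suppose that the permutations send exactly $b$ rows of the pool entirely into these cells. By~\eqref{eq:pi0}, the prescribed values then occur with probability at most $(C/N)^sN^b$, and only if those $b$ rows receive null values. Any $b$ disjoint null rows arise in this way with probability
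\[
\big(k(k-1)\cdots(k-b+1)\big)^{-(m-1)}\le(e/k)^{b(m-1)}.
\]
Conditionally on $\mathcal A$, the prescribed values thus have probability at most
\[
3\Big(\frac CN\Big)^s\sum_{b\le s}\frac{1}{b!}\big(sDN(e/k)^{m-1}\big)^b\le\big(L^{C'}/N\big)^s.
\]
The claim follows from Lemma~\ref{lem:lists} on dividing each column of $Q$ into $k$ lists. Let $\ve_n$ bound the failure probability, uniformly in $\mathcal E$.

We conclude as in Strassen's coupling theorem~\cite{Strassen}. Form a network in which the source is joined to each possible table, with capacity equal to its probability. Join each table, with infinite capacity, to the sequences that can be formed from it. Join each sequence $\mathbf y$ to the sink with capacity $2(\pi^0)^{\otimes k}(\mathbf y)$. For a finite cut, let $\mathcal E$ be the set of sequences whose arcs to the sink are not cut. If $\mathcal E$ has probability below $1/2$, the cut has capacity at least one. Otherwise its capacity is at least $1-\ve_n$ by the claim. A maximal flow defines the rule.
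\end{proof}

The next result is the absorbing property. Note that the table $R$ is fixed before the pool is drawn.

\begin{proposition}\label{prop:absorb}
There is a constant $C_2$ such that the following holds for $N^{1/(m-1)}\le r\le n$. Let $R$ be a table with entries in $MK'$, height at most $r$, multiplicity at most $L^3$ and total zero. If $P$ is a pool of size $\lceil rL^{C_2}\rceil$, then $R\cup P$ is solvable w.o.p.
\end{proposition}

Its proof requires a separate construction and is given in Appendix~\ref{app:absorb}.

\section{Asymptotic quality of the optimal reordering}\label{sec:main}

\subsection{Exchange of remainders}
We first treat entries with the laws $\pi^0_j$.

\begin{proposition}\label{prop:core}
Let $A>4(C_1+C_2)$. Let $W$ be a table of height between $cn$ and $n$ with independent entries of laws $\pi_j^0$. Let $R_0$ be a fixed table with entries in $MK'$, height at most $\sqrt\eta\,n$ and multiplicity at most $2L^2$. Then w.o.p.\ the table $W\cup R_0$ is solvable or has non-zero total.
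\end{proposition}

\begin{proof}
Put $r=\lceil4\sqrt\eta\,n\rceil$, $k=\lceil rL^{C_2}\rceil$ and $k_0=\lceil kL^{C_1}\rceil$. Then $r\ge N^{1/(m-1)}$, and the choice of $A$ gives $(k_0/n)^2=o(r/n)$. Split $W$ into a table $J$ of height $\lfloor r/4\rfloor$ and two tables $W_1,W_2$ of nearly equal height.

\emph{Adjusting totals.} We show that w.o.p., for every $z\in\Z^d$ with $|M^{-1}z|\le n^{2/3}$, there is a subtable $J(z)$ of $J$ with total $z$. By~\eqref{eq:pi0} there is $a>0$ such that a row of $J$ has any given sum in $M[-a,a]^d\cap\Z^d$ with probability of order $1/N$. In the first half of $J$, each of the $2^d$ boxes $M\prod_l\pm[a/2,a]$ therefore contains at least $n^{3/4}$ row sums w.o.p. Repeatedly subtracting a row sum with the same signs as the current vector brings $z$ into $M[-a,a]^d$ in $\Oh(n^{2/3})$ steps.

Divide the second half of $J$ into $\lceil L^2\rceil$ blocks of height $s\asymp r/L^2$. Let $U$ count the choices of one cell from each column of a block with a given sum in $M[-a,a]^d$. Then $\e U\asymp s^m/N\to\infty$ and $\operatorname{Var}U\le\e U+C(\e U)^2/s$, so $\p(U>0)\ge1/2$. Hence w.o.p.\ every such sum occurs in some block, which proves the assertion. We fix a choice of $J(z)$ depending only on $J$ and $z$.

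\emph{Forming the remainders.} For $i=1,2$, use Lemma~\ref{lem:pool} to select $k$ null rows $P_i$ from the first $k_0$ rows of $W_i$. Let $Q_i$ consist of the unselected cells of these $k_0$ rows, and let $V_i$ be the rest of $W_i$. For $\pi=\pi^0$ the functions $w_{jl}(x,\cdot)$ are bounded and have mean one. Hoeffding's inequality applies to their sums over the first $k_0$ rows and, at the cost of a factor two, to their sums over $P_i$. Thus $Q_i$ satisfies~\eqref{eq:typical} w.o.p., with $\delta=\Oh(k_0/n)$. As $Q_i$ is independent of $V_i$, Lemma~\ref{lem:nibble} covers $V_i\cup Q_i$ by null rows except for a table $R_i$ of height $o(r)$. Both $P_i$ and $R_i$ depend only on $W_i$ and on randomization private to $W_i$.

\emph{Exchanging them.} Let $z_1$ be minus the total of $W_1$, and let $z_2$ be the total of $W_2\cup J\cup R_0$. Whenever the objects involved exist, set
\[
R_1'=R_1\cup J(z_1),\qquad R_2'=R_2\cup R_0\cup\big(J\setminus J(z_2)\big).
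\]
Both tables have total zero and height at most $r$, and their multiplicity is at most $L^3$ w.o.p. The table $R_1'$ is determined without $W_2$, so it is independent of $P_2$. Likewise $R_2'$ is independent of $P_1$. By Proposition~\ref{prop:absorb} and the bound in Lemma~\ref{lem:pool}, w.o.p.\ each of $R_1'\cup P_2$ and $R_2'\cup P_1$ is solvable if it is defined.

The total of $W_1$ has mean zero, so $|M^{-1}z_1|\le n^{2/3}$ w.o.p. If the total of $W\cup R_0$ vanishes, then $z_1=z_2$. In this case both tables are defined, and together with the null rows already found they partition $W\cup R_0$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:lattice}
Let $f_1,\ldots,f_m$ be admissible and assume~\eqref{eq:range}. Let $Y$ be a table of height between $cn$ and $n$ with independent entries, where each entry of column $j$ has a law close to $f_j$. Let $R$ be a fixed table with entries in $MK'$, height $\Oh(\eta n)$ and multiplicity at most $L^2$. Then w.o.p.\ the table $Y\cup R$ is solvable or has non-zero total.
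\end{theorem}

\begin{proof}
Choose $\ve>0$ so that some law on $H$ with marginals $f_j$ dominates $2\ve\lambda$. Then $f_j\ge2\ve g_0$, and the densities $g_j=(f_j-\ve g_0)/(1-\ve)$ are mixable. By~\eqref{eq:pi0}, the law of each entry of column $j$ can be written as $\ve\pi_j^0+(1-\ve)p'$, where $p'$ is a law close to $g_j$.

Generate the entries from these mixtures and condition on which component each cell uses. If $h$ is the height of $Y$, then w.o.p.\ we obtain a subtable $W$ of height $\lfloor(\ve-\eta)h\rfloor$ from the first component and a subtable of height $\lfloor(1-\ve-\eta)h\rfloor$ from the second. Apply Corollary~\ref{cor:nibble} to the latter. The cells outside $W$ that remain uncovered, together with $R$, form a table $R_0$ independent of $W$. W.o.p.\ it has height $\Oh(\eta n)$ and multiplicity at most $2L^2$, and Proposition~\ref{prop:core} applies.
\end{proof}

We now return to~\eqref{eq:objective}. From here on $M$ is a scalar, and floors are taken coordinatewise.

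\begin{corollary}\label{cor:main}
Let $m\ge3$, $d\ge1$, and let $f_1,\ldots,f_m$ be admissible. There are constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $M\ge(\log n)^C$, $M^d\le n^{m-1}(\log n)^{-C}$ and $v\in\R^d$. Then w.o.p.\ the columns of $(\lfloor MX_{ij}+v\rfloor)$ can be permuted so that any two row sums differ by at most one in each coordinate.
\item[(ii)] With probability tending to one,
\[
c\,n^{-(m-1)/d}\le\Delta_n\le n^{-(m-1)/d}(\log n)^C.
\]
\item[(iii)] If $M^d\ge Cn^{m-1}$, then permutations as in {\rm(i)} exist with probability tending to zero.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we may assume that $v\in[0,1)^d$. If $M^d<n^{m-2}$, append to every entry an independent coordinate, uniform on $[-1/2,1/2]$, and give it the scale $M_{d+1}=n^{m-3/2}/M^d$. By Lemma~\ref{lem:examples} this preserves admissibility. We may therefore assume~\eqref{eq:range}, in dimension $d$ or $d+1$.

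W.o.p.\ the total $z$ of the rounded table satisfies $|z_l|/n\le n^{-1/3}M_l+m$ for every $l$. Fix one of these polynomially many lattice points $z$, and write $z=s_1+\cdots+s_n$, where each $s_i$ is obtained by rounding the coordinates of $z/n$ up or down. Subtract $s_i$ from the $i$th entry of the first column. These shifts are $o(\eta M_l)$ in coordinate $l$, so the entries of column $j$ have laws close to $f_j$. By Theorem~\ref{thm:lattice}, w.o.p.\ the shifted table is solvable if the original total equals $z$. Undoing the shifts gives the row sums $s_1,\ldots,s_n$, and a union bound over $z$ proves (i).

Permutations as in (i) imply $\Delta_n\le(m+1)/M$. Taking the largest allowed $M$ gives the upper bound in (ii), after increasing $C$. For the lower bound we may fix $\sigma_1$, which leaves $(n!)^{m-1}\le n^{(m-1)(n-1)}$ choices. For each choice the row sums are independent with bounded densities. Hence
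\[
\p(\Delta_n\le x)\le\big(Cx^dn^{m-1}\big)^{n-1},
\]
which completes (ii) and also proves (iii).
\end{proof}

\begin{remark}
Take $3n$ independent uniform integers from $\{1,\ldots,M\}$, where $n\le M\le n^2(\log n)^{-C}$. Their total is divisible by $n$ with probability at least $1/(2n)$. Conditionally on this event, they can w.o.p.\ be split into $n$ triples with exactly equal sums.
\end{remark}

\section{Application to multiprocessor scheduling}
A schedule may place any number of jobs on a machine, and the average number need not be an integer.

\begin{theorem}\label{thm:schedule}
Fix a real $\alpha\ge3$ and let $m=\lfloor\alpha\rfloor$. Consider $n$ machines and $T=\lfloor\alpha n\rfloor$ jobs with independent lengths, uniform on $\{1,\ldots,M\}$. There is a constant $C$ such that, as $n\to\infty$,
\[
\p(\text{a perfect schedule exists})\to
\begin{cases}
1,&(\log n)^C\le M\le n^{m-1}(\log n)^{-C},\\
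0,&M/n^{m-1}\to\infty.
\end{cases}
\]
\end{theorem}

\begin{proof}
In any schedule at least $(1-\alpha/(m+1))n$ machines receive at most $m$ jobs. In a perfect schedule their loads are within one of the average load, and in particular non-zero. A given non-empty set of jobs has such a sum with probability $\Oh(1/M)$, as one sees by conditioning on all lengths except one in the set. The expected number of suitable sets of size at most $m$ is thus $\Oh(n^m/M)$, and Markov's inequality gives the second case.

For integer $\alpha$ the first case follows from Corollary~\ref{cor:main} and Lemma~\ref{lem:examples}. Otherwise let $\tau=\alpha-m\in(0,1)$ and $t=T-mn$. We shall give $m+1$ jobs to $t$ machines and $m$ jobs to the others. Define densities on $[0,1]$ and weights by
\begin{gather*}
f^+(x)=1+\frac{6\tau}{m}\Big(x-\frac12\Big),\qquad f^-(x)=1-\frac{6(1-\tau)}{m+1}\Big(x-\frac12\Big),\\
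\theta^+=m(1-\tau)/\alpha,\qquad\theta^-=(m+1)\tau/\alpha.
\end{gather*}
The densities are positive and $\theta^+f^++\theta^-f^-=1$. Their means are $\alpha/(2m)$ and $\alpha/(2m+2)$. Since $2<\alpha<2m-2$, the centred supports satisfy~\eqref{eq:box} for $m$ and $m+1$ columns, respectively. Both centred densities are admissible by Lemma~\ref{lem:examples}.

Write each length as $\lceil MU\rceil$ with $U$ uniform on $[0,1]$. Mark the job with probability $(\theta^-+C_3\eta)f^-(U)$, where $C_3$ is a large constant. Given the marks, the variables $U$ are independent, with density $f^-$ for marked jobs and $f^++\Oh(\eta)$ for the others. W.o.p.\ the number of marked jobs is $(m+1)t+(\alpha C_3+o(1))\eta n$. If $M<n^{m-2}$, append a coordinate as in Corollary~\ref{cor:main}.

As in that corollary, fix a typical value $z$ of the total and split it into nearly equal targets $s_1,\ldots,s_n$. They take at most four values. When jobs are placed in a table, we attach a target to each cell of the first column. We subtract the rounded mean from the other columns, and shift the first column so that a row is null exactly when it meets its target. The resulting laws are close to the respective centred densities.

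Arrange the marked jobs, apart from at most $m$, in $m+1$ columns. Corollary~\ref{cor:nibble}, which needs no lower bound on $N$, leaves at most $C_4\eta n$ cells uncovered, with $C_4$ independent of $C_3$. For large $C_3$ we can attach each target value at least $C_4\eta n$ more times than it occurs in $s_1,\ldots,s_t$. Then w.o.p.\ we can keep exactly $t$ of the rows found, with targets $s_1,\ldots,s_t$.

There remain $m(n-t)$ jobs, namely all unmarked jobs and $\Oh(\eta n)$ marked ones. Arrange the unmarked jobs, apart from fewer than $m$, in a table $Y$ with $m$ columns. The other remaining jobs form a table $R$ independent of $Y$. Attach the targets $s_{t+1},\ldots,s_n$ to the first column of $Y\cup R$. By Theorem~\ref{thm:lattice}, w.o.p.\ these targets can be met if the total of all jobs is $z$. A union bound over $z$ finishes the proof.
\end{proof}

\appendix
\section{The absorbing property of a pool}\label{app:absorb}
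Here we prove Proposition~\ref{prop:absorb}. By moving at most $r$ rows from the pool to $R$ and conditioning on them, we may assume that $R$ has height exactly $r$ and multiplicity at most $2L^3$. Its cells will be called \emph{roots}, coloured by their columns.

We shall build a bipartite graph with black and white nodes and coloured edges, and attach the roots to white nodes. Each node will meet exactly one edge or root of each colour. A \emph{flow} assigns vectors to the edges so that the $m$ values at every node sum to zero. For an integer flow the black nodes define null rows, and the white nodes regroup the entries of these rows and of $R$ into null rows. It therefore suffices to find a graph and a flow whose black rows can be taken from the pool.

\subsection{The graph}
Let $\ell$ be a large even constant and $F=(m-1)^\ell$. Start from a white node carrying a root of colour $1$. Grow a properly edge-coloured tree with node levels $0,\ldots,\ell-1$, alternately white and black, in which every node has $m-1$ descending edges. The $F$ edges below the last level, which is black, are left dangling. Cyclic shifts of the colours give $m$ such trees. Their dangling edges fall into $F$ groups, each containing one edge from every tree and one edge of every colour.

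For each group take a copy of $K_{m,m}$, properly edge-coloured with $m$ colours, and delete one black node. Attach the edges of the group to the white nodes that now lack the respective colours. We call the remaining copy of $K_{m-1,m}$ a \emph{mixer}. This defines a connected graph $\Gamma$ of constant size.

Let $G$ be a random $r$-lift of $\Gamma$: each node is replaced by $r$ copies, indexed by $1,\ldots,r$, and each edge by an independent uniform perfect matching. Attach the $i$th root of colour $j$ to the $i$th copy of the top node of tree $j$. Each root then has its own tree, which sends exactly one edge to each lifted mixer.

A graph has expansion $\xi$ if every set $U$ of at most half its nodes has at least $\xi|U|$ boundary edges. Amit and Linial~\cite{AL} proved that for a fixed connected graph with more edges than nodes there is $\xi>0$ such that its random $r$-lift has expansion $\xi$ with probability tending to one. As $m\ge3$, this applies to a mixer, with a constant $\xi_0$ depending only on $m$, and to $\Gamma$, with a constant $\xi$. Call $G$ \emph{good} if it and all lifted mixers have these expansions. Then $\p(G\text{ is good})\to1$.

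For a node set $U$, write $\partial U$ for its boundary edges and $\rho(U)$ for its number of roots. For each colour $j$, the number of white nodes of $U$ minus the number of black ones equals
\begin{equation}\label{eq:colours}
\rho_j+e_j^{\mathrm w}-e_j^{\mathrm b}.
\end{equation}
Here $\rho_j$ counts the roots of colour $j$ in $U$, and $e_j^{\mathrm w},e_j^{\mathrm b}$ count the boundary edges of colour $j$ whose end in $U$ is white or black. In particular,~\eqref{eq:colours} does not depend on $j$.

Links are now sets of edges of $G$. A link is \emph{exceptional} if its removal disconnects $G$. Two edges are \emph{near} if they have ends within distance $\kappa$, for a fixed even integer $\kappa>2m/\xi$.

\begin{lemma}\label{lem:cuts}
Let $F\xi_0\ge m-1$ and let $G$ be good.
\begin{enumerate}
\item[(i)] If $|U|\le r$, then $|\partial U|\ge(m-1)\rho(U)$.
\item[(ii)] Exceptional links have size $m-1$. In any flow, at most $CL^3$ of them have the same sum.
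\item[(iii)] Removing any family of regular links that are pairwise far apart leaves $G$ connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Send mass $m-1$ down the tree of each root in $U$, splitting it evenly and stopping when it leaves $U$. Each edge carries at most one unit. If $U$ has $u$ nodes in a lifted mixer, the mass reaching them is at most $(m-1)u/F\le\xi_0u$. This is at most the number of boundary edges inside that mixer.

(ii) Let $U$ be a smallest component left by an exceptional link. Then $|U|\le m/\xi$, and $\rho(U)\le1$ by (i). If there were no root,~\eqref{eq:colours} would be $0$ for a colour missing from $\partial U$ and $\pm1$ for a colour present. So $U$ has one root, and by (i) the link equals $\partial U$ and has size $m-1$. Comparing colours in~\eqref{eq:colours} shows that the root has the missing colour and that all boundary edges have their white end in $U$. The node equations in $U$ then force the sum of the link to be minus the root. Each root lies in a bounded number of connected sets of size at most $m/\xi$, and the multiplicity bound applies.

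(iii) Otherwise let $U$ be a smallest component. Its boundary meets $b\ge2$ links of the family, since each link is regular. So $U$ is connected and contains $b$ nodes at mutual distance greater than $\kappa$, which gives $|U|\ge b\kappa/2$. This contradicts $\xi|U|\le|\partial U|\le mb$.
\end{proof}

\subsection{A random flow}
The \emph{cycle space} consists of the real edge functions that sum to zero at every node, ignoring the roots. As $G$ is bipartite, this is the usual cycle space when edges are oriented from white to black.

\begin{lemma}\label{lem:flow}
If $\ell$ is a sufficiently large constant, every good $G$ carries a random flow with values in $\Omega$ and the following properties.
\begin{enumerate}
\item[(i)] Linear forms in the edge values that have rank $q$ on the cycle space take any prescribed values with probability at most $(L^{3d}/N)^q$.
\item[(ii)] W.o.p.\ each vector is the sum of at most $D\coloneqq L^Cr^{m-1}/N$ sets that consist of $m-1$ edges or roots of distinct colours and contain at most one root.
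\end{enumerate}
\end{lemma}

\begin{proof}
In the tree of a root with value $x$, put $x(-1/(m-1))^i$ on the edges of generation $i=1,\ldots,\ell$. These values lie in $(1-\gamma)MK$ and satisfy the equations at the tree nodes. Each white node of a lifted mixer receives $x/F$ for one root $x$, and these inputs sum to zero. In coordinate $l$ they are at most $C_KM_l/F$ in size, where $C_K$ depends only on $K'$. By the max-flow min-cut theorem they can be balanced inside the mixer by values of size at most $C_KM_l/(F\xi_0)$. For large $\ell$ we obtain a real flow with values in $(1-\gamma)MK$. Since the roots are integral, the integrality theorem for network flows rounds it to an integer flow $x^0$, changing each coordinate by at most one.

By the decongestion lemma of Freedman and Hastings~\cite{FH}, a graph on $v$ nodes has a cycle basis in which each edge lies in $\Oh(\log^2v)$ cycles. Let $\chi_1,\chi_2,\ldots$ be such a basis for $G$, written with alternating signs along each cycle. Take
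\[
x=x^0+\sum_b\zeta_b\chi_b,
\]
where the $\zeta_b$ are independent and uniform on $\Z^d\cap L^{-3}M[0,1]^d$. The perturbation is $\Oh(M_l/L)$ in coordinate $l$, so all values lie in $\Omega$. Each $\zeta_b$ has at least $NL^{-3d}$ possible values. Forms of rank $q$ determine some $q$ of the $\zeta_b$ from the others, which proves (i).

If a set of edges can be removed without disconnecting $G$, the corresponding coordinates are linearly independent on the cycle space. Thus (i) and Lemma~\ref{lem:cuts}(iii) verify the hypothesis of Lemma~\ref{lem:sums} with $h=r$. Apply that lemma with $Z$ the set of negated root values. It bounds the number of regular links and, after multiplication by $2mL^3$, the number of sets containing a root. Exceptional links are covered by Lemma~\ref{lem:cuts}(ii).
\end{proof}

Let $\mathcal A$ be the event that $G$ is good and the flow satisfies the bound in Lemma~\ref{lem:flow}(ii). Then $\p(\mathcal A)\ge1/2$. The set of black nodes is deterministic, and the next estimate averages over both the graph and the flow.

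\begin{lemma}\label{lem:spread}
Conditionally on $\mathcal A$, any $s\ge1$ given black nodes carry any prescribed rows with probability at most $(L^CN^{-(m-1)})^s$.
\end{lemma}

\begin{proof}
Let $S$ be the set of these nodes, and call its $ms$ edge ends \emph{ports}. Each port has a prescribed value. We may assume that the ports and roots obey the bound in Lemma~\ref{lem:flow}(ii), since otherwise the probability is zero.

Fix a good $G$, and let $G-S$ have $u$ components. The rank of the edges at $S$ is the difference between the dimensions of the cycle spaces of $G$ and $G-S$, namely $(m-1)s+1-u$. Call a component \emph{small} if it has at most $L$ nodes, and let $u'$ be the number of small components. By expansion, they contain at most $ms/\xi$ nodes in all, and $u-u'\le1+ms/(\xi L)$. In particular, $N^{u-1}\le C^sN^{u'}$.

The \emph{terminals} of a component are its roots and the ports joined to it. Ports are joined to white nodes, so the prescribed values can occur only if the terminals of each component sum to zero. Let $\mathcal B$ be the event that $G$ is good and this holds. Lemma~\ref{lem:flow}(i) reduces our task to proving
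\begin{equation}\label{eq:goal}
\e\big[N^{u'};\mathcal B\big]\le L^{Cs}.
\end{equation}

A \emph{pattern} is a small component that can occur on $\mathcal B$, specified by its nodes and all edges meeting them. Give a pattern with $a$ edges the weight $N(e/r)^a$. Any $a$ specified edges belong to the lift with probability at most $(e/r)^a$. Hence the left side of~\eqref{eq:goal} is at most the sum, over families of disjoint patterns with at most $ms/\xi$ nodes in all, of the product of their weights.

Consider a pattern with $v$ nodes, $p$ ports and $\rho$ roots. By~\eqref{eq:colours} it has the same number $b\ge1$ of terminals of each colour. Lemma~\ref{lem:cuts}(i) gives $mb=p+\rho\ge m\rho$, so at most one colour has no port. We can therefore choose $m$ terminals of distinct colours, at most one of them a root. Call one of the chosen ports the \emph{anchor}, and \emph{mark} the other $m-1$ terminals.

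We now sum the weights of patterns with $v\le L$ nodes and a given anchor. There are at most $L^{Cv}$ choices of the abstract coloured graph, its projection to $\Gamma$, and the positions of the anchor and the marks. It remains to choose an index in $\{1,\ldots,r\}$ for each of the $v$ nodes and for each of the $p-1$ ports other than the anchor. First choose all indices except those of the marked terminals, where the index of a root is that of its node. This can be done in at most $r^{v+p-m}$ ways. The values of the other terminals now determine the sum of the marked ones, which leaves at most $D$ choices.

The pattern is connected, so it has between $v-1+p$ and $mv$ edges. The sum of the weights is therefore at most
\[
L^{Cv}\,r^{v+p-m}\,D\cdot Ne^{mv}r^{-(v-1+p)}=L^{Cv}e^{mv}\,\frac{DN}{r^{m-1}}\le L^{C'v}.
\]
Finally, a family assigns to each port the size of the pattern anchored there, or zero. There are at most $2^{ms+ms/\xi}$ such assignments, and each contributes at most $L^{C'ms/\xi}$. This proves~\eqref{eq:goal}.
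\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
There are $\Oh(r)$ black nodes, and the atoms of $\pi^0$ are of order $N^{-(m-1)}$. By Lemma~\ref{lem:spread}, the black rows conditioned on $\mathcal A$ satisfy the hypothesis of Lemma~\ref{lem:lists} with $\Lambda=L^C$. For large $C_2$ the pool supplies a separate list for each black node. W.o.p.\ we can choose one row from each list so that the chosen rows are the black rows of a flow on some lift. The white nodes of that lift regroup their entries and $R$ into null rows, and the unused rows of the pool are already null.
\end{proof}

\end{document}
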